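\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}
\newcommand{\kk}{\mathsf k}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Div}{Div}

\title[Holonomy $R$-matrices for all simple Lie algebras]{Holonomy $R$-matrices for all simple Lie algebras as products of cyclic quantum dilogarithms}
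\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every simple Lie algebra $\g$ we construct holonomy $R$-matrices for a family of cyclic modules of quantum $\g$ at a root of unity. They are explicit products of cyclic quantum dilogarithms, and they satisfy the holonomy Yang-Baxter equation with no scalar ambiguity. This extends a theorem of McPhail-Snyder and Reshetikhin from $\mathfrak{sl}_2$ to arbitrary rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The De Concini-Kac quantum group at a root of unity is finite over its center \cite{DK}, and the generators $E_i,F_i$ act invertibly on its generic simple modules. The universal $R$-matrix diverges on such \emph{cyclic} modules, but conjugation by it still makes sense \cite{R95}. The operators implementing this conjugation are the \emph{holonomy $R$-matrices}, on which the invariants of tangles with flat connections in \cite{KR} are based. Representation theory determines them only up to a scalar, so a priori they satisfy the Yang-Baxter equation only up to a scalar. For $\mathfrak{sl}_2$ this ambiguity was reduced to a root of unity in \cite{BGPR}.

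McPhail-Snyder and Reshetikhin \cite{MR} removed it for $\mathfrak{sl}_2$ at $e^{\pi\ii/N}$. They wrote the $R$-matrix as a product of four cyclic quantum dilogarithms \cite{FK} and proved the Yang-Baxter equation exactly, under a linear condition on the logarithms of the parameters. McPhail-Snyder then absorbed most of these logarithms into spaces of quasi-periodic functions \cite{M1}, and proved an exact pentagon relation on those spaces \cite{M2}. We know of no corresponding result for $R$-matrices in higher rank.

For generic $q$ the higher rank picture is understood. The four-term factorization of Faddeev \cite{Fa} was extended to $\mathfrak{sl}_n$ by Schrader and Shapiro \cite{SS} and to all types by Ip \cite{Ip}; see also \cite{GS}. At roots of unity, Ip and Yamazaki \cite{IY} derived identities among multivalued cyclic dilogarithms from cycles of cluster mutations. Suen and Yau \cite{SY} recently used Faddeev's function to glue bundles of quantum torus modules across mutations, and used the classical dilogarithm to glue line bundles with connection. Their subject is mirror symmetry, but their gluing maps are close to the operators used here.

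In this paper we extend the main theorem of \cite{MR} to every simple Lie algebra $\g$. Let $r$ be its rank, $\ell$ the number of positive roots, and $D\in\{1,2,3\}$ the ratio of the squared root lengths. Let $\xi^2$ have order $N$, where $N>D$ and $\gcd(N,D)=1$. In types $A$, $D$ and $E$ this allows every root of unity $\xi\ne\pm1$. We define $\U_\xi(\g)$-modules of dimension $N^\ell$ depending on $\dim\g$ parameters and show that they are generically simple and cyclic (Theorem \ref{thm:simple}). We then construct holonomy $R$-matrices for them with three properties.
\begin{itemize}
\item They are single-valued, holomorphic and invertible wherever the braiding automorphism is regular (Theorem \ref{thm:factor}).
\item They are a Gaussian times $4\ell$ cyclic dilogarithms, each conjugated by the dilogarithms of a change of reduced word. For $\mathfrak{sl}_{r+1}$ they are a Gaussian times $4\binom{r+2}{3}$ cyclic dilogarithms (Theorem \ref{thm:factor}).
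\item They satisfy the holonomy Yang-Baxter equation exactly (Theorem \ref{thm:YB}).
\end{itemize}
We use the twisted form of the quantum group in which only even powers of $q$ occur in commutation relations, as in \cite{LTV}. For $\mathfrak{sl}_2$ it is the algebra of \cite{MR}. The number $N^\ell$ is the dimension of a generic simple module \cite{DK,LTV}. We do not address whether every generic simple module occurs in our family, and we do not construct link invariants.

The quasi-periodic functions come from \cite{M1,M2}, and the plan of controlling a scalar by determinants and connectedness comes from \cite{MR}. The proof there relies on the Chern-Simons invariant of a tangle and on Kashaev's solution of the Yang-Baxter equation. We need no higher rank analogue of either. We show instead that the determinant of each single factor preserves a connection, and we find the remaining constant in a limit where the dilogarithms tend to $1$. An auxiliary integer $k$ lets us treat all of our roots of unity, and both root lengths, together.

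Section \ref{sec:generic} concerns generic $q$; its results are versions of those in \cite{SS,Ip}, proved in the form we need. Section \ref{sec:root} constructs the modules. Section \ref{sec:R} defines the $R$-matrix and proves the main theorems, using computations postponed to Section \ref{sec:comp}. Appendix \ref{sec:dilog} treats the dilogarithm function.

\section{Quantum $\g$ and Weyl algebras}\label{sec:generic}

\subsection{The braiding for quantum $\g$}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $Q\subset P$ the root and weight lattices. Normalize so that $d_i=(\alpha_i,\alpha_i)/2\in\{1,D\}$, and put $q_i=q^{d_i}$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$. Define a bilinear form $B$ by letting $B(\alpha_i,\alpha_j)$ be $(\alpha_i,\alpha_j)$, $d_i$ or $0$ according as $i<j$, $i=j$ or $i>j$. Then $B(\nu,\nu')+B(\nu',\nu)=(\nu,\nu')$, and $B(\alpha_i,\alpha_j)$ is divisible by both $d_i$ and $d_j$. So each $\nu\in Q$ determines weights $\nu^\pm\in P$ by
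\[
(\nu^+,\cdot)=B(\nu,\cdot),\qquad (\nu^-,\cdot)=B(\cdot,\nu),
\]
and $\nu^++\nu^-=\nu$.

The $\CC[q^{\pm1}]$-algebra $\U_q=\U_q(\g)$ is generated by $E_i$ and $F_i$, of weights $\alpha_i$ and $-\alpha_i$, and by a copy $\{K_\varpi\}$ of the group $P$. The relations are $K_\varpi X=q^{2(\varpi,\nu)}XK_\varpi$ for $X$ of weight $\nu$,
\[
[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K_{-\alpha_i^-}-K_{\alpha_i^+}),
\]
and the Serre relations. These say that for $i\ne j$ the $(1-a_{ij})$th power of $X\mapsto E_iX-q^{2B(\alpha_i,\wt X)}XE_i$ kills $E_j$, and that of $X\mapsto F_iX-q^{-2B(\wt X,\alpha_i)}XF_i$ kills $F_j$. The $K_\varpi$ are grouplike, and
\[
\Delta(E_i)=E_i\otimes K_{\alpha_i^+}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_{-\alpha_i^-}\otimes F_i .
\]
The Serre elements are skew-primitive already before the Serre relations are imposed. For $\mathfrak{sl}_2$ we recover the presentation in \cite{MR} by changing the sign of $F$.

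Let $\Psi_q(X)=\prod_{s\ge0}(1+q^{2s+1}X)$, viewed as a power series in $X$ over $\CC(q)$. It satisfies
\begin{equation}\label{eq:psi}
\Psi_q(q^2X)=\frac{\Psi_q(X)}{1+qX},\qquad \Psi_q(X+Y)=\Psi_q(X)\Psi_q(Y)\quad\text{if }XY=q^2YX.
\end{equation}
The algebra $\U_q$ is a Cartan twist \cite{R90} of the usual one. Its universal $R$-matrix therefore has the following description (see \cite[Chapters 4 and 32]{Lu} and \cite[Section 5.7]{LTV}). It is a formal product $\mathbf R=C\Theta$. The Cartan factor $C$ acts on elements $X$ of weight $\nu$ by
\begin{equation}\label{eq:C}
C(X\otimes1)C^{-1}=X\otimes K_{\nu^-},\qquad C(1\otimes X)C^{-1}=K_{\nu^+}\otimes X .
\end{equation}
The series $\Theta=\sum_{\nu\ge0}\Theta_\nu$ has $\Theta_\nu\in\U^+_\nu\otimes\U^-_{-\nu}$ over $\CC(q)$, and $\sum_p\Theta_{p\alpha_i}=\Psi_{q_i}(E_i\otimes F_i)$. Finally,
\begin{equation}\label{eq:univ}
\mathbf R\,\Delta=\Delta^{\mathrm{op}}\,\mathbf R,\qquad (1\otimes\Delta)\mathbf R=\mathbf R_{13}\mathbf R_{12},\qquad \mathbf R_{12}\mathbf R_{13}\mathbf R_{23}=\mathbf R_{23}\mathbf R_{13}\mathbf R_{12}.
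\end{equation}

\subsection{Weyl algebras and mutations}
Fix a reduced word $(i_1,\dots,i_\ell)$ for the longest element of the Weyl group. Put $n=\ell+r$, $i_{\ell+j}=j$, $\beta_s=\alpha_{i_s}$ and $d(s)=d_{i_s}$. Let $\Lambda$ be the lattice with basis $\xx_s,\yy_s$ ($1\le s\le n$) and the skew form whose only nonzero values on this basis are $\pair{\yy_s}{\xx_s}=-\pair{\xx_s}{\yy_s}=d(s)$. The \emph{Weyl algebra} $\W_q$ has a $\CC[q^{\pm1}]$-basis $W(\lambda)$, $\lambda\in\Lambda$, with
\[
W(\lambda)W(\lambda')=q^{\pair\lambda{\lambda'}}W(\lambda+\lambda').
\]
We write $x_s=W(\xx_s)$ and $y_s=W(\yy_s)$, and $\Div$ denotes the division ring of fractions. Tensor powers of $\W_q$ are the same construction for direct sums of copies of $\Lambda$, and our definitions will apply to them as well.

Set $\wt\xx_s=0$ and $\wt\yy_s=-\beta_s$. The vectors $\kk(\varpi)=\sum_s(\varpi,\beta_s)\xx_s/d(s)$ satisfy $\pair{\kk(\varpi)}\lambda=(\varpi,\wt\lambda)$, and we write $K_\varpi$ also for $W(\kk(\varpi))$.

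\begin{definition}
A \emph{mutation vector} is a primitive $\gamma\in\Lambda$ together with a \emph{multiplier} $d\in\{1,D\}$ such that $\pair\gamma\Lambda\subset d\ZZ$. Conjugation by $\Psi_{q^d}(W(\gamma))$ is the automorphism of $\Div\W_q$ given by
\begin{equation}\label{eq:mut}
\M_\gamma(W(\lambda))=W(\lambda)\,\frac{\Psi_{q^d}(q^{2\pair\gamma\lambda}W(\gamma))}{\Psi_{q^d}(W(\gamma))}.
\end{equation}
The quotient is a rational function by \eqref{eq:psi}.
\end{definition}

Let $(c_1,\dots,c_{2\ell})=(i_1,\dots,i_\ell,i_\ell,\dots,i_1)$. For $s\le\ell$ put
\[
f_s=\yy_s-\sum_{p<s}\frac{B(\beta_p,\beta_s)}{d(p)}\xx_p,\qquad f_{2\ell+1-s}=f_s-\xx_s-\sum_{s<p\le\ell}\frac{(\beta_p,\beta_s)}{d(p)}\xx_p .
\]
Direct substitution gives
\begin{equation}\label{eq:ff}
\wt f_t=-\alpha_{c_t},\qquad \pair{f_t}\Lambda\subset d_{c_t}\ZZ,\qquad \pair{f_t}{f_{t'}}=-B(\alpha_{c_t},\alpha_{c_{t'}})\quad\text{for }t<t'.
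\end{equation}
Let $\Lambda'$ be the span of $f_1,\dots,f_\ell$, let $\T\subset\W_q$ be the corresponding subalgebra, and define $\rho\colon\Lambda'\to\Lambda$ by $\rho f_s=f_{2\ell+1-s}$. For $\lambda,\lambda'\in\Lambda'$ of weights $\nu,\nu'$, equation \eqref{eq:ff} gives
\begin{equation}\label{eq:rho}
\pair\lambda{\rho\lambda'}=-B(\nu,\nu'),\qquad \pair{\rho\lambda}{\rho\lambda'}=-\pair\lambda{\lambda'}-B(\nu,\nu')+B(\nu',\nu).
\end{equation}
We need three known facts about the Feigin elements $F_j'=\sum_{s\le\ell,\ i_s=j}W(f_s)$.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] \cite{Be,Jo} Each $W(f_s)$, $s\le\ell$, is a quotient of two homogeneous elements of the algebra generated by the $F'_j$.
\item[(b)] \cite[Section 7]{Ip} Let $(j_1,\dots,j_\ell)$ be any reduced word for the longest element. There is a basis $g_1,\dots,g_\ell$ of $\Lambda'$ with $\wt g_s=-\alpha_{j_s}$ and $\pair{g_p}{g_s}=-B(\alpha_{j_p},\alpha_{j_s})$ for $p<s$, and there is a product $M$ of automorphisms $\M_\gamma^{\pm1}$ with $\gamma\in\Lambda'$ of weight zero, such that
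\[
M\Bigl(\sum_{j_s=j}W(g_s)\Bigr)=F_j'\quad\text{for all }j.
\]
All the vectors $\gamma/d$ and $g_s/d_{j_s}$ lie in $\bigoplus_{s\le\ell}\ZZ f_s/d(s)$.
\item[(c)] \cite{BZ} In this situation $M(W(-g_1))\in\T$.
\end{enumerate}
\end{theorem}

Here is the translation to the cited sources. Part (a) is Feigin's conjecture. For (b), the seed of a word has a mutable vector $f_s-f_p$ for each pair $p<s$ of consecutive occurrences of a letter, and a frozen vector $f_s$ for each first occurrence. The statement is that each braid move is a sequence of mutations carrying Feigin elements to Feigin elements. For example, the move $121\to212$ has $M=\M_\gamma^{-1}$ with $\gamma=f_3-f_1$, and $(g_1,g_2,g_3)=(f_2+\gamma,f_1,f_2)$. The moves of types $B_2$ and $G_2$ take three and eleven mutations in \cite{Ip}. The last sentence of (b) holds because mutation preserves the lattice spanned by the seed vectors divided by their multipliers. Part (c) is the quantum Laurent phenomenon: $-g_1$ pairs nonpositively with every mutable vector of its seed, so $W(-g_1)$ is a cluster monomial. The sources use the symmetric part of $B$. Passing to $B$ rescales products of homogeneous elements by scalars depending only on their weights, and this affects none of the statements.

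\subsection{Representation in the Weyl algebra}
For each $i$ choose a reduced word beginning with $i$. Let $M_i'$ and $g^{(i)}$ be the automorphism $M$ and the vector $g_1$ of Theorem \ref{thm:known} for this word. Define $M_i''$ by replacing each factor $\M_\gamma^{\pm1}$ of $M_i'$ with $\M_{\rho\gamma}^{\mp1}$, and put $M_i=M_i'M_i''$. For $\lambda\in\Lambda'$ of weight $-\alpha_i$ set
\[
e'(\lambda)=\kk(\alpha_i^+)-\lambda,\qquad e''(\lambda)=-\kk(\alpha_i^-)-\rho\lambda ,
\]
and abbreviate $e_i'=e'(g^{(i)})$ and $e_i''=e''(g^{(i)})$. By \eqref{eq:rho},
\begin{equation}\label{eq:ee}
\pair{e'(\lambda)}{e''(\lambda')}=B(\alpha_i,\alpha_j)\quad\text{if }\wt\lambda=-\alpha_i\text{ and }\wt\lambda'=-\alpha_j .
\end{equation}

\begin{lemma}\label{lem:vanish}
If $X\in\T$ has weight $\nu\ne0$ and $XK_{\nu^+}$ commutes with every $F_j'$, then $X=0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:known}(a), $XK_{\nu^+}$ commutes with $\T$, hence with $X$. But $K_{\nu^+}X=q^{(\nu,\nu)}XK_{\nu^+}$ and $\W_q$ is a domain.
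\end{proof}

\begin{proposition}\label{prop:phi}
There is a homomorphism $\phi\colon\U_q\to\W_q$ with
\[
\phi(K_\varpi)=K_\varpi,\qquad \phi(F_i)=\sum_{c_t=i}W(f_t),\qquad \phi(E_i)=M_i\bigl(W(e_i')+W(e_i'')\bigr).
\]
\end{proposition}
\begin{proof}
Write $\rho$ also for the linear map $W(\lambda)\mapsto W(\rho\lambda)$ on $\T$. By \eqref{eq:rho} it reverses products of homogeneous elements up to a power of $q$, and it reverses them exactly when one factor has weight zero. Hence it extends to fractions with denominators of weight zero, and $\rho\M_\gamma=\M_{\rho\gamma}^{-1}\rho$ when $\wt\gamma=0$. Also by \eqref{eq:rho}, $M_i'$ fixes $\rho\T$ and $M_i''$ fixes $\T$, and both fix the $K_\varpi$.

Put $F_j''=\rho F_j'$, so that $\phi(F_j)=F_j'+F_j''$. Put $E_i'=M_iW(e_i')$ and $E_i''=M_iW(e_i'')$. By Theorem \ref{thm:known}(c) these are finite sums with the same coefficients $n_{i\lambda}\in\CC[q^{\pm1}]$:
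\begin{equation}\label{eq:Esum}
E_i'=\sum_\lambda n_{i\lambda}W(e'(\lambda)),\qquad E_i''=\sum_\lambda n_{i\lambda}W(e''(\lambda)),\qquad \wt\lambda=-\alpha_i .
\end{equation}
The relations involving $K_\varpi$ are now clear.

After applying $M_i^{-1}$, the terms of the $\phi(F_j)$ are indexed by $g_1,\dots,g_\ell,\rho g_\ell,\dots,\rho g_1$, and this list satisfies \eqref{eq:ff} for the new word. So $e_i'$ pairs to zero with every member of the list except the first, where the pairing is $-d_i$. Likewise $e_i''$ pairs to zero with every member except the last, where the pairing is $d_i$. Therefore $[E_i',F_j'']=[E_i'',F_j']=0$ and
\begin{equation}\label{eq:boson}
[E_i',F_j']=-\delta_{ij}(q_i-q_i^{-1})K_{\alpha_i^+},\qquad [E_i'',F_j'']=\delta_{ij}(q_i-q_i^{-1})K_{-\alpha_i^-}.
\end{equation}
This gives the commutator relation.

For the Serre relations in the $F_i$, let $\pi_j$ be the endomorphism of $\U_q^{\le0}$ that kills $F_i$ for $i\ne j$ and fixes the other generators. Then
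\begin{equation}\label{eq:feigin}
(\pi_{c_1}\otimes\dots\otimes\pi_{c_{2\ell}})\Delta^{(2\ell-1)}(F_i)=\sum_{c_t=i}T_t,\qquad T_t=K_{-\alpha_{c_t}^-}^{\otimes(t-1)}\otimes F_{c_t}\otimes1^{\otimes(2\ell-t)} .
\end{equation}
The $T_t$ generate a skew polynomial ring, and by \eqref{eq:ff} the assignment $T_t\mapsto W(f_t)$ is a homomorphism. So $\phi$ is well defined on $\U_q^-$.

Finally, let $\sigma$ be a Serre polynomial in the $E_i$. By \eqref{eq:ee}, $E_i'$ and $E_j''$ commute up to the same power of $q$ as $E_i\otimes K_{\alpha_i^+}$ and $1\otimes E_j$. Since $\sigma$ is skew-primitive, $\sigma(E'+E'')=\sigma(E')+\sigma(E'')$. By \eqref{eq:boson}, $[\sigma(E'),F_j']$ is computed by a skew derivation of the free algebra, which kills $\sigma$ for the same reason. Lemma \ref{lem:vanish} gives $\sigma(E')=0$. The same argument in $\rho\T$ gives $\sigma(E'')=0$.
\end{proof}

\subsection{The braiding of the Weyl algebra}
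In products over $t$, the factor with $t=2\ell$ is on the left. Formula \eqref{eq:C} defines an automorphism $\mathcal C$ of $\W_q^{\otimes2}$. The vectors $(e_{c_t}',f_t)$ and $(e_{c_t}'',f_t)$ in $\Lambda\oplus\Lambda$ are mutation vectors with multiplier $d_{c_t}$. Define an automorphism of $\Div(\W_q^{\otimes2})$ by
\begin{equation}\label{eq:Raut}
\R=\mathcal C\prod_{t=2\ell}^{1}(M_{c_t}\otimes1)\,\M_{(e_{c_t}',f_t)}\,\M_{(e_{c_t}'',f_t)}\,(M_{c_t}\otimes1)^{-1}.
\end{equation}

\begin{proposition}\label{prop:Raut}
We have
\begin{equation}\label{eq:theta}
(\phi\otimes\phi)(\Theta)=\prod_{t=2\ell}^1\Psi_{q_{c_t}}\bigl(\phi(E_{c_t})\otimes W(f_t)\bigr),
\end{equation}
and $\R$ is conjugation by $(\phi\otimes\phi)(\mathbf R)$. In particular $\R\circ\phi^{\otimes2}\Delta=\phi^{\otimes2}\Delta^{\mathrm{op}}$ and $\R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12}$.
\end{proposition}
\begin{proof}
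By \eqref{eq:univ}, $(1\otimes\Delta^{(2\ell-1)})\mathbf R=\mathbf R_{0,2\ell}\cdots\mathbf R_{0,1}$. Move the Cartan factors to the left and apply the $\pi_{c_t}$. By \eqref{eq:C} the $t$th factor becomes $\Psi_{q_{c_t}}(E_{c_t}\otimes T_t)$. With \eqref{eq:feigin} this proves \eqref{eq:theta}; the argument is essentially that of \cite{Be}. By \eqref{eq:psi} and \eqref{eq:ee}, the $t$th factor of \eqref{eq:theta} is the image under $M_{c_t}\otimes1$ of
\[
\Psi_{q_{c_t}}(W(e_{c_t}',f_t))\,\Psi_{q_{c_t}}(W(e_{c_t}'',f_t)).
\]

To make sense of conjugation by these series, grade $\W_q^{\otimes3}$ by
\begin{equation}\label{eq:deg}
\deg(\lambda_1,\lambda_2,\lambda_3)=\operatorname{ht}\wt\lambda_1-\operatorname{ht}\wt\lambda_3,
\end{equation}
where $\operatorname{ht}\alpha_i=1$. Then $\Div(\W_q^{\otimes3})$ embeds in a ring of skew Laurent series over the division ring of homogeneous fractions of degree zero. The arguments of $\Psi$ in $\Theta_{12}$, $\Theta_{13}$ and $\Theta_{23}$ have positive degree, so these series are units of that ring. The automorphisms $\mathcal C$ and $M_i$ preserve degree, so they extend to it. Hence \eqref{eq:Raut} is the stated conjugation, and the last two claims follow from \eqref{eq:univ}.
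\end{proof}

\section{Specialization to a root of unity}\label{sec:root}

Write $\ee(z)=e^{2\pi\ii z}$. Let $\xi=\ee(m/2N)$, where $N>D$ and $\gcd(mD,N)=1$, and let $\U_\xi$ and $\W_\xi$ be the specializations at $q=\xi$. Fix integers $k$ and $\epsilon$ with
\begin{equation}\label{eq:k}
D\mid k,\qquad km=1+\epsilon N,\qquad \epsilon k/D\text{ even}.
\end{equation}
They exist: for even $N$ solve $km\equiv1\pmod{2N}$ with $D\mid k$, and for odd $N$ solve $km\equiv1\pmod N$ with $2D\mid k$. When $m=D=1$ we may take $k=1$ and $\epsilon=0$. Put $k_d=k/d$.

\subsection{$\W_\xi$-modules}
Let $\mathbf 1_s$ be the $s$th unit vector of $\CC^n$.

\begin{definition}
For $\hat\chi=(a,b)\in(\CC^\times)^{2n}$, let $\E(\hat\chi)$ be the space of functions $f$ on $\{u\in\CC^n:\ee(u_s)=a_s\text{ for all }s\}$ that satisfy $f(u+N\mathbf 1_s)=b_s^{k/d(s)}f(u)$. It is a $\W_\xi$-module via
\[
(x_sf)(u)=\ee(u_s/N)f(u),\qquad (y_sf)(u)=b_s^{-\epsilon}f(u+md(s)\mathbf 1_s).
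\]
\end{definition}

By \eqref{eq:k}, $x_s^N=a_s$ and $y_s^N=b_s$. Since $md(s)$ is prime to $N$, these $N$th powers generate the center of $\W_\xi$, and $\E(\hat\chi)$ is the unique simple module with this central character. It has dimension $N^n$.

For $w=\sum_s(p_s\xx_s+v_s\yy_s)\in\Lambda\otimes\CC$ define
\[
(S(w)f)(u)=\ee\Bigl(\frac kN\sum_sp_s\bigl(u_s+\tfrac12d(s)v_s\bigr)\Bigr)f\Bigl(u+\sum_sd(s)v_s\mathbf 1_s\Bigr).
\]
We regard this as a map $\E(a,b)\to\E(a',b')$, where $a_s'=a_s\ee(-d(s)v_s)$ and $b_s'=b_s\ee(d(s)p_s)$.

\begin{lemma}\label{lem:S}
For $\lambda\in\Lambda$, and for a mutation vector $\gamma$ with multiplier $d$,
\begin{align}
S(w)S(w')&=\ee\bigl(k\pair w{w'}/2N\bigr)S(w+w'),\label{eq:SS}\\
S(w)W(\lambda)&=\ee\bigl(\pair w\lambda/N\bigr)W(\lambda)S(w),\label{eq:SW}\\
S(\gamma/d)&=W(\gamma)^{k_d}.\label{eq:Sint}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{eq:SS} and the case $\lambda=\xx_s$ of \eqref{eq:SW} follow by substitution. Next, $y_sS(w)=\ee(d(s)p_s(km/N-\epsilon))S(w)y_s$ and $km/N-\epsilon=1/N$, which is the case $\lambda=\yy_s$.

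For \eqref{eq:Sint}, write $\gamma=\sum(p_s\xx_s+v_s\yy_s)$ and $v_s'=d(s)v_s/d\in\ZZ$. Then
\[
W(\gamma)^{k_d}=\ee\Bigl(\frac{k_dkm}{2N}\sum_s p_sv_s'\Bigr)\prod_sx_s^{k_dp_s}\prod_sy_s^{k_dv_s}.
\]
The operator $y_s^{k_dv_s}$ is $b_s^{-\epsilon k_dv_s}$ times translation by $(1+\epsilon N)v_s'\mathbf 1_s$. By quasi-periodicity it is translation by $v_s'\mathbf 1_s$. The scalar equals $\ee(k_d\sum p_sv_s'/2N)$ because $\epsilon k_d$ is even. This is the formula for $S(\gamma/d)$.
\end{proof}

Let $\E_0=\E(1,\dots,1)$. The map $S(w)$ identifies $\E_0$ with a fiber $\E(\hat\chi(w))$, and $w\mapsto\hat\chi(w)$ is the universal cover of $(\CC^\times)^{2n}$. By \eqref{eq:SS} these frames make $\E$ a holomorphic vector bundle.

\subsection{$\U_\xi$-modules}
The image of $\phi$ does not involve $y_{\ell+1},\dots,y_n$, so it acts on $\E(\hat\chi)$ separately for each value $\mu$ of $(u_{\ell+1},\dots,u_n)$.

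\begin{definition}
A \emph{color} is a point $\chi=(a,b,\mu)\in(\CC^\times)^{2\ell}\times\CC^r$. The $\U_\xi$-module $V(\chi)$ is the space of functions of $u_1,\dots,u_\ell$ defined as above, with $x_{\ell+j}$ acting by $\ee(\mu_j/N)$. It has dimension $N^\ell$.
\end{definition}

A color determines $\hat\chi$ by $a_{\ell+j}=\ee(\mu_j)$, apart from the auxiliary coordinates $b_{\ell+j}$. Restriction of functions gives a surjection $\E(\hat\chi)\to V(\chi)$.

\begin{theorem}\label{thm:simple}
For generic $\chi$ the module $V(\chi)$ is simple, and every $E_i$ and $F_i$ acts invertibly on it.
\end{theorem}
\begin{proof}
The elements $\phi(E_i)$ and $\phi(F_i)$ do not commute, so they are nonzero in the domain $\W_\xi$. Hence they act invertibly for generic $\chi$. By Burnside's theorem the non-simple members of the family form an analytic subset, so it remains to find one simple member.

Let $\kappa\colon P\to\CC^\times$ be a character. The vectors $\rho f_s-f_s$, together with the $\kk(\varpi)$ for fundamental weights $\varpi$, form a basis of the lattice spanned by the $\xx_s$. So some $V(\chi)$ contains a vector $v\ne0$ with
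\[
K_\varpi v=\kappa(\varpi)v,\qquad W(\rho f_s-f_s)v=-\xi^{-d(s)}\kappa(\beta_s)^{-1}v .
\]
The second eigenvalue depends only on the letter $i_s$. If $\wt\lambda=-\alpha_i$, it follows that $e'(\lambda)-e''(\lambda)=\kk(\alpha_i)+\rho\lambda-\lambda$ acts on $v$ by $-\xi^{-d_i}$. By \eqref{eq:ee},
\[
W(e'(\lambda))+W(e''(\lambda))=W(e''(\lambda))\bigl(1+\xi^{d_i}W(e'(\lambda)-e''(\lambda))\bigr),
\]
and this kills $v$. So $E_iv=0$ by \eqref{eq:Esum}.

Now let $v$ be any nonzero vector of weight $\kappa$ killed by the $E_i$, in any module. For words $I,J$ of the same weight $\nu$ we have $E_IF_Jv=\kappa(\nu^-)^{-1}P_{IJ}v$, where $P_{IJ}$ is a polynomial in the $\kappa(\alpha_i)$. Up to a nonzero factor, the constant terms of the $P_{IJ}$ form the Gram matrix whose radical defines the Nichols algebra with braiding $\xi^{2B}$. That algebra is of Cartan type $\g$, and under our assumptions on $N$ it has dimension $N^\ell$ \cite[Section 4]{AA}. For generic $\kappa$ we may therefore choose nonsingular minors of the matrices $(P_{IJ})$ whose sizes add up to $N^\ell$. The corresponding $N^\ell$ vectors $F_Jv$ are linearly independent, as one sees by applying the $E_I$ to the longest words in a linear relation.

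The weights of the module $V(\chi)$ above are among the finitely many characters $\kappa\,\xi^{2(\cdot,\nu)}$ with $\nu\in Q$. Choose $\kappa$ so that all of these are generic. Then the $F_Jv$ span $V(\chi)$, so every sufficiently long word in the $E_i$ acts by zero. Any nonzero submodule thus contains a weight vector killed by the $E_i$, and so has dimension $N^\ell$.
\end{proof}

\subsection{The braiding on characters}
Since $\W_\xi$ is a domain, divisibility by $q-\xi$ defines a valuation on $\Div\W_q$ with residue division ring $\Div\W_\xi$. The map $\M_\gamma$ fixes $q$ and is an automorphism of the ring obtained by inverting the elements $1+q^sW(\gamma)$. These elements have valuation zero, so $\M_\gamma$ preserves the valuation. It therefore induces an automorphism of $\Div\W_\xi$, again given by \eqref{eq:mut}. The same holds for $\mathcal C$. Consequently $\R$ specializes to $q=\xi$, and the two identities at the end of Proposition \ref{prop:Raut} remain valid.

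Elements of $\Div\W_\xi$ are combinations of the $W(\lambda)$ whose coefficients are rational functions of $\hat\chi$.

\begin{definition}
A pair $(\hat\chi_1,\hat\chi_2)$ is \emph{admissible} if $\R^{-1}(X)$ is regular there for all $X\in\W_\xi^{\otimes2}$. In that case $X\mapsto(\hat\chi_1\otimes\hat\chi_2)(\R^{-1}X)$, for central $X$, defines a pair $(\hat\chi_1',\hat\chi_2')$.
\end{definition}

Admissibility is a nonempty Zariski open condition. No mutation vector in \eqref{eq:Raut} involves any $\yy_{\ell+j}$. So $\R$ fixes the $x_{\ell+j}$, and it multiplies each $y_{\ell+j}$ by an expression free of these variables. Thus admissibility depends only on the colors, and we obtain a map $(\chi_1,\chi_2)\mapsto(\chi_1',\chi_2')$ on admissible pairs of colors that leaves $\mu_1$ and $\mu_2$ unchanged.

\section{The $R$-matrix}\label{sec:R}

\subsection{The Gaussian and the dilogarithm operators}
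Put $h(u)=\sum_su_s\beta_s/d(s)$, so that $K_\varpi$ acts by $\ee((\varpi,h(u))/N)$. On $\E(\hat\chi_1)\otimes\E(\hat\chi_2)$ write $h_1$ and $h_2$ for this function of the two variables. The \emph{Gaussian} $C$ is multiplication by
\[
\ee\bigl(kB(h_2,h_1)/N\bigr).
\]
It fixes the coordinates $a$. It multiplies $b_s$ by $\ee(B(h_2,\beta_s))$ in the first factor and by $\ee(B(\beta_s,h_1))$ in the second. These two numbers are constant on the domain of our functions.

Let $\gamma$ be a mutation vector with multiplier $d$. Appendix \ref{sec:dilog} defines a meromorphic function $\varphi_d$ whose zeros and poles lie among the zeros of
\[
p(\zeta)=1-(-\xi^d)^N\ee(\zeta).
\]
The eigenvalues of $W(\gamma)$ on a fiber have the form $\ee(\zeta/N)$, where $\ee(\zeta)$ is the scalar $W(\gamma)^N$. So $p(\zeta)$ depends only on the fiber.

\begin{definition}
On a fiber where $p(\zeta)\ne0$, choose $\tau$ with $\ee(\tau)=1/p(\zeta)$. The \emph{cyclic quantum dilogarithm} $\Phi_\gamma$ is the operator given by
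\begin{equation}\label{eq:Phi}
\Phi_\gamma f=\varphi_d(\zeta)\,\ee(-k_d\zeta\tau/N)\,S(\tau\gamma/d)f\qquad\text{when }W(\gamma)f=\ee(\zeta/N)f .
\end{equation}
\end{definition}

By \eqref{eq:phiN} the formula is unchanged under $\zeta\mapsto\zeta+N$, and by \eqref{eq:Sint} it is unchanged under $\tau\mapsto\tau+1$. Thus $\Phi_\gamma$ is single-valued, holomorphic and invertible on a Zariski open set. Explicitly,
\[
\Phi_\gamma=S(\tau\gamma/d)\,\frac1N\sum_{j,j'=0}^{N-1}\varphi_d(\zeta+j)\,\ee\bigl(-(\zeta+j)(k_d\tau+j')/N\bigr)W(\gamma)^{j'}.
\]

\subsection{Normalization}
A \emph{lift} of an automorphism $\sigma$ of $\Div\W_\xi$ is a holomorphic family of isomorphisms $G\colon\E(\hat\chi)\to\E(\hat\chi')$, defined for $\hat\chi$ in a nonempty Zariski open set, such that $GX=\sigma(X)G$ for all $X$. Locally write $\hat\chi=\hat\chi(w)$ and $\hat\chi'=\hat\chi(w')$, and put
\begin{equation}\label{eq:vartheta}
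\vartheta(G)=\frac{\dd\log\det\bigl(S(w')^{-1}GS(w)\bigr)}{\dim\E_0}+\frac{\pi\ii k}N\bigl(\pair{w'}{\dd w'}-\pair w{\dd w}\bigr).
\end{equation}
Replacing $w$ by another preimage $w+w_1$ of $\hat\chi$ changes the first term by $\frac{\pi\ii k}N\pair{w_1}{\dd w}$, by \eqref{eq:SS}. It changes the second term by the opposite amount. The same cancellation occurs for $w'$, so $\vartheta(G)$ is a well-defined $1$-form.

\begin{definition}
A lift $G$ is \emph{flat} if $\vartheta(G)=0$.
\end{definition}

In other words, $\det G$ preserves a natural connection on $\det\E$. The form $\vartheta$ is additive under composition and is unchanged by tensoring with an identity map. So products and inverses of flat lifts are flat lifts, and so are their tensor products with the identity.

\begin{proposition}\label{prop:lift}
The operators $C$ and $\Phi_\gamma$ are flat lifts of $\mathcal C$ and $\M_\gamma$.
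\end{proposition}
\begin{proof}
Flatness is proved in Lemma \ref{lem:det}. Clearly $C$ commutes with the $x_s$. The operator $y_s\otimes1$ shifts $h_1$ by $m\beta_s$, so
\[
(y_s\otimes1)C=\ee\bigl((km/N-\epsilon)B(h_2,\beta_s)\bigr)C(y_s\otimes1)=(1\otimes K_{\beta_s^-})C(y_s\otimes1).
\]
This is the first half of \eqref{eq:C}, and the second half is symmetric.

For $\Phi_\gamma$, let $c=\pair\gamma\lambda/d$ and take $f$ as in \eqref{eq:Phi}. Then $W(\lambda)f$ is an eigenvector of $W(\gamma)$ with parameter $\zeta+mdc$. By \eqref{eq:SW} and \eqref{eq:k},
\[
\Phi_\gamma W(\lambda)f=\frac{\varphi_d(\zeta+mdc)}{\varphi_d(\zeta)}\,\ee(-\epsilon c\tau)\,W(\lambda)\Phi_\gamma f .
\]
Here $\ee(-\epsilon c\tau)=p(\zeta)^{\epsilon c}$. By \eqref{eq:phim} and \eqref{eq:psi}, the whole scalar is the rational function in \eqref{eq:mut} evaluated at $W(\gamma)=\ee(\zeta/N)$. Since $\Phi_\gamma$ commutes with $W(\gamma)$, the claim follows.
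\end{proof}

\subsection{Factorization of the $R$-matrix}
Let $\mathbf M_i$ be the operator obtained from $M_i$ by replacing each $\M_\gamma^{\pm1}$ with $\Phi_\gamma^{\pm1}$.

\begin{definition}
The \emph{holonomy $R$-matrix} is
\begin{equation}\label{eq:R}
R=C\prod_{t=2\ell}^{1}(\mathbf M_{c_t}\otimes1)\,\Phi_{(e_{c_t}',f_t)}\,\Phi_{(e_{c_t}'',f_t)}\,(\mathbf M_{c_t}\otimes1)^{-1}.
\end{equation}
\end{definition}

Each factor acts separately on each value of $(\mu_1,\mu_2)$, by a formula that does not involve the auxiliary coordinates $b_{\ell+j}$. So \eqref{eq:R} also defines maps
\[
R(\chi_1,\chi_2)\colon V(\chi_1)\otimes V(\chi_2)\to V(\chi_1')\otimes V(\chi_2').
\]

For $\mathfrak{sl}_{r+1}$ take the reduced word $(1;\,2,1;\,\dots;\,r,\dots,1)$. Write $f_{p,c}\in\Lambda'$ for the vector belonging to the letter $c$ of the $p$th block, and put
\[
\lambda_{i,c}=f_{i,i}+\sum_{c\le j<i}(f_{i,j}-f_{i-1,j})\qquad(1\le c\le i).
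\]
Let $\varepsilon_{i,1},\dots,\varepsilon_{i,2i}$ be the list $e'(\lambda_{i,i}),\dots,e'(\lambda_{i,1}),e''(\lambda_{i,1}),\dots,e''(\lambda_{i,i})$.

\begin{theorem}\label{thm:factor}
\begin{enumerate}
\item[(a)] The product \eqref{eq:R} extends to an invertible, single-valued holomorphic function on the set of all admissible pairs of colors. It satisfies $XR=R\,\R^{-1}(X)$ for $X\in\phi(\U_\xi)^{\otimes2}$. In particular, $R$ followed by the flip is an isomorphism of $\U_\xi$-modules $V(\chi_1)\otimes V(\chi_2)\to V(\chi_2')\otimes V(\chi_1')$.
\item[(b)] For $\g=\mathfrak{sl}_{r+1}$,
\[
R=C\prod_{t=2\ell}^1\Phi_{(\varepsilon_{c_t,1},f_t)}\Phi_{(\varepsilon_{c_t,2},f_t)}\cdots\Phi_{(\varepsilon_{c_t,2c_t},f_t)},
\]
and this product contains $4\binom{r+2}3$ cyclic quantum dilogarithms.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:lift}, $R$ is a flat lift of $\R$. It extends to all admissible pairs by Lemma \ref{lem:regular}. The intertwining relation and the restriction to the modules $V(\chi)$ persist by continuity. The last claim of (a) then follows from Proposition \ref{prop:Raut}. Part (b) is proved in Section \ref{sec:A}.
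\end{proof}

For $r=1$ there are four factors, as in \cite{MR}. The theorem allows individual factors to be singular at an admissible pair; compare the pinched crossings of \cite{MR}.

\subsection{The holonomy Yang-Baxter equation}

\begin{theorem}\label{thm:YB}
Let $\chi_1,\chi_2,\chi_3$ be colors for which all six crossings in the equation below are admissible. Then the two sides have the same target, and
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}\quad\text{on }V(\chi_1)\otimes V(\chi_2)\otimes V(\chi_3).
\]
Here each factor is evaluated at the colors produced by the factors to its right.
\end{theorem}

We deduce this from a general criterion for an identity of automorphisms to lift exactly.

\begin{lemma}\label{lem:loop}
Let $G$ be a word in the operators $C_{ab}^{\pm1}$ and $\Phi_\gamma^{\pm1}$ on a tensor power of $\E$. Let $\deg$ be an integer linear combination of the heights of the weights in the tensor factors. Suppose that
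\begin{enumerate}
\item[(i)] $G$ lifts the identity automorphism;
\item[(ii)] $\deg\gamma\ge0$ for every $\gamma$ in the word;
\item[(iii)] deleting the factors with $\deg\gamma>0$ leaves a word equal to $1$.
\end{enumerate}
Then $G=1$.
\end{lemma}
\begin{proof}
By (i), $G$ preserves each fiber and commutes with the Weyl algebra. So it is a scalar function $\Upsilon$. By Proposition \ref{prop:lift}, $\dd\log\Upsilon=\vartheta(G)=0$. A Zariski open subset of a torus is connected, so $\Upsilon$ is constant.

Choose $w_*$ in the complex span of the $\xx_s$ such that $\pair\lambda{w_*}=\deg\lambda$ for all $\lambda$, and put $S_z=S(zw_*)$. This is a multiplication operator, so it commutes with the Gaussians. If $W(\gamma)f=\ee(\zeta/N)f$, then $S_zf$ is an eigenvector with parameter $\zeta+z\deg\gamma$. By \eqref{eq:SS},
\[
S_z^{-1}\Phi_\gamma S_zf=\varphi_d(\zeta+z\deg\gamma)\,\ee(-k_d\zeta\tau/N)\,S(\tau\gamma/d)f,\qquad \ee(\tau)=1/p(\zeta+z\deg\gamma).
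\]
If $\deg\gamma=0$ this is $\Phi_\gamma f$. If $\deg\gamma>0$, let $z\to+\ii\infty$. Then $p$ and $\varphi_d$ tend to $1$, and we may choose $\tau\to0$. So $S_z^{-1}\Phi_\gamma S_z$ tends to the identity, locally uniformly on the base.

Take a point at which every factor of the shortened word in (iii) is defined. There $S_z^{-1}GS_z$ is defined for large $z/\ii$ and tends to $1$. It also equals $\Upsilon$, so $\Upsilon=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:YB}]
Apply Lemma \ref{lem:loop} to $G=R_{12}R_{13}R_{23}R_{12}^{-1}R_{13}^{-1}R_{23}^{-1}$ with the degree \eqref{eq:deg}. Condition (i) is Proposition \ref{prop:Raut} at $q=\xi$. The mutation vectors in the $\mathbf M_i$ have degree $0$, and all the others have degree $1$ or $2$, so (ii) holds. After the latter are deleted, each $\mathbf M_i$ cancels against its inverse. What remains is $C_{12}C_{13}C_{23}C_{12}^{-1}C_{13}^{-1}C_{23}^{-1}$, which is $1$ because multiplication operators commute.

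Thus the equation holds on generic fibers of $\E\otimes\E\otimes\E$. Restricting functions to $(\mu_1,\mu_2,\mu_3)$ gives it for generic colors. By Theorem \ref{thm:factor}(a) both sides are continuous on the open set of triples in the statement, so it holds there too.
\end{proof}

\begin{remark}
Choosing logarithms of $a$ and $b$ for each segment of a crossing gives frames $S(w)$, in which $R$ becomes an ordinary $N^{2\ell}\times N^{2\ell}$ matrix. The frames on interior segments of a braid cancel. So these matrices satisfy the Yang-Baxter equation for arbitrary logarithms on the interior segments, provided the two sides agree on the boundary.
\end{remark}

\section{$R$-matrix computations}\label{sec:comp}

\subsection{The determinants of the factors}

\begin{lemma}\label{lem:det}
We have $\vartheta(C)=0$ and $\vartheta(\Phi_\gamma)=0$.
\end{lemma}
\begin{proof}
The exponent of $C$ is a quadratic form in $u$, so $CS(w)=S(Aw)C$ for a linear map $A$. By \eqref{eq:SS}, $A$ preserves $\pair\cdot\cdot$. With $w'=Aw$, the matrix $S(w')^{-1}CS(w)$ is the restriction of $C$ to $\E_0\otimes\E_0$, which is constant. So both terms of \eqref{eq:vartheta} vanish.

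For $\Phi_\gamma$ take $w'=w+\tau\gamma/d$ and put $z=\pair\gamma w$. Since $\gamma$ is primitive, $\pair\gamma\Lambda\supset D\ZZ$. As $D$ is prime to $N$, conjugation by some $W(\lambda)$ permutes the $N$ possible eigenvalues of $W(\gamma)$ cyclically. They therefore have equal multiplicities. By \eqref{eq:SW} their parameters on the fiber over $w$ are $\zeta_j=z+\zeta_*+j$ for $0\le j<N$, with $\zeta_*$ constant.

By \eqref{eq:SS}, $S(\tau\gamma/d)S(w)=\ee(k_d\tau z/2N)S(w')$. Hence $S(w')^{-1}\Phi_\gamma S(w)$ has eigenvalues
\[
\varphi_d(\zeta_j)\,\ee\bigl(-k_d\zeta_j\tau/N+k_dz\tau/2N\bigr).
\]
Let $\bar\zeta$ be the mean of the $\zeta_j$. By \eqref{eq:phidet} and $\dd\log p=-2\pi\ii\,\dd\tau$, the mean of $\dd\log\varphi_d(\zeta_j)$ is $\frac{2\pi\ii k_d}N\bar\zeta\,\dd\tau$. So the first term of \eqref{eq:vartheta} is
\[
\frac{2\pi\ii k_d}N\Bigl(\bar\zeta\,\dd\tau-\bar\zeta\,\dd\tau-\tau\,\dd z+\tfrac12\dd(z\tau)\Bigr)=\frac{\pi\ii k_d}N(z\,\dd\tau-\tau\,\dd z).
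\]
On the other hand $\pair{w'}{\dd w'}-\pair w{\dd w}=(\tau\,\dd z-z\,\dd\tau)/d$. The two terms cancel.
\end{proof}

\subsection{Regularity at admissible pairs}

\begin{lemma}\label{lem:regular}
A flat lift $G$ of $\sigma$ extends holomorphically and invertibly to every point at which all elements of $\sigma^{-1}(\W_\xi)$ are regular.
\end{lemma}
\begin{proof}
On a small ball around such a point, let $X\in\W_\xi$ act on $\E(\hat\chi)$ by $\sigma^{-1}(X)$. This is a holomorphic family of modules of dimension $\dim\E_0$, with a central character $\hat\chi'$ that is holomorphic in $\hat\chi$. Each is isomorphic to $\E(\hat\chi')$, and the intertwiners form a holomorphic line bundle. So there is a holomorphic invertible intertwiner $G_0$ on the ball, and $G=cG_0$ for a scalar function $c$ defined off a hypersurface.

Flatness gives $\dd\log c=-\vartheta(G_0)$. The right side is holomorphic on the whole ball and closed by continuity, so it equals $\dd H$ for a holomorphic function $H$. The complement of the hypersurface is connected. Hence $c$ is a nonzero constant times $e^H$.
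\end{proof}

\subsection{The case of $\mathfrak{sl}_{r+1}$}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:factor}(b)]
For $\lambda=\sum n_sf_s$ of weight $-\alpha_i$ and $p\le\ell$, equation \eqref{eq:ff} gives
\[
\pair{e'(\lambda)}{f_p}=-n_p-\sum_{s>p}n_s(\beta_s,\beta_p).
\]
Apply this to $\lambda_{i,c}$ and write $e_c=e'(\lambda_{i,c})$. We find
\[
\pair{e_c}{f_{i,c}}=-1,\qquad \pair{e_c}{f_{i-1,c-1}}=1\quad(c>1),
\]
and $e_c$ pairs to zero with every other $f_p$, $p\le\ell$. Moreover $e_c+f_{i,c}=e_{c+1}+f_{i-1,c}$ for $c<i$, and $e_i+f_{i,i}=\kk(\alpha_i^+)$. The commutators therefore cancel in pairs, leaving
\[
\Bigl[\sum_cW(e_c),F_j'\Bigr]=-\delta_{ij}(q-q^{-1})K_{\alpha_i^+}.
\]
By \eqref{eq:boson} and Lemma \ref{lem:vanish}, $E_i'=\sum_cW(e_c)$. Then \eqref{eq:Esum} gives $\phi(E_i)=\sum_{j=1}^{2i}W(\varepsilon_{i,j})$.

The same pairings give $\pair{e_{c'}}{e_c}=1$ for $c'>c$. With \eqref{eq:rho} and \eqref{eq:ee} we get $\pair{\varepsilon_{i,j}}{\varepsilon_{i,j'}}=1$ whenever $j<j'$. By \eqref{eq:psi}, the $t$th factor of \eqref{eq:theta} is the ordered product of the series $\Psi_q(W(\varepsilon_{c_t,j},f_t))$. So the operator $\tilde R$ displayed in (b) is also a lift of $\R$. Lemma \ref{lem:loop}, applied to $R^{-1}\tilde R$ with $\deg(\lambda_1,\lambda_2)=\operatorname{ht}\wt\lambda_1$, shows that $\tilde R=R$.

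Finally, the letter $i$ occurs $2(r+1-i)$ times among the $c_t$. The number of factors is $\sum_i4i(r+1-i)=4\binom{r+2}3$.
\end{proof}

\appendix
\section{Quantum dilogarithms}\label{sec:dilog}

Fix $d\in\{1,D\}$ and write $\eta=\xi^d$ and $X=\ee(\zeta/N)$. Since $\eta^2$ is a primitive $N$th root of unity,
\[
p(\zeta)=1-(-\eta)^N\ee(\zeta)=\prod_{s=0}^{N-1}(1+\eta^{2s+1}X).
\]
For $\operatorname{Im}\zeta>0$ define, using principal logarithms,
\begin{equation}\label{eq:phidef}
\varphi_d(\zeta)=\exp\Bigl(-\frac{k_d}N\int_{\ii\infty}^\zeta z\,\dd\log p(z)+\sum_{s=0}^{N-1}\frac{N-1-2s}{2N}\log(1+\eta^{2s+1}X)\Bigr).
\end{equation}
When $m=d=k=1$ this is the formula of Garoufalidis and Kashaev \cite[Theorem 1.9]{GK} for Faddeev's function. Up to a shift of the argument and a constant, it is then the function used in \cite{MR}. In general the coefficient $k_d$ is what makes \eqref{eq:phidef} single-valued.

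\begin{lemma}
The function $\varphi_d$ extends meromorphically to $\CC$, with zeros and poles only at zeros of $p$. It tends to $1$ as $\operatorname{Im}\zeta\to+\infty$, uniformly in vertical strips. It satisfies
\begin{align}
\varphi_d(\zeta+N)&=\varphi_d(\zeta)\,p(\zeta)^{-k_d},\label{eq:phiN}\\
\varphi_d(\zeta+md)&=\varphi_d(\zeta)\,p(\zeta)^{-\epsilon}(1+\eta X)^{-1},\label{eq:phim}\\
\sum_{j=0}^{N-1}\dd\log\varphi_d(\zeta+j)&=-\frac{k_d}N\sum_{j=0}^{N-1}(\zeta+j)\,\dd\log p(\zeta).\label{eq:phidet}
\end{align}
\end{lemma}
\begin{proof}
The limit is clear. The form $\dd\log\varphi_d$ is meromorphic on $\CC$, with at most simple poles at the zeros of $p$. The $s$th factor of $p$ vanishes at $\zeta\in\frac12(N-md(2s+1))+N\ZZ$. Since $k_dmd=1+\epsilon N$, the residue there is
\[
-\frac{k_d\zeta}N+\frac{N-1-2s}{2N}\equiv\frac{1-k_d+\epsilon(2s+1)}2\pmod\ZZ .
\]
If $k_d$ is odd, then $\epsilon$ is even by \eqref{eq:k}. If $k_d$ is even, then $\epsilon N=k_dmd-1$ is odd, so $\epsilon$ is odd. In both cases the residue is an integer, which gives the meromorphic extension.

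The function $p$ has period $1$. So shifting $\zeta$ by an integer $j$ adds $-\frac{k_dj}N\log p$ to the integral term of \eqref{eq:phidef}. The shift by $N$ leaves the sum unchanged, which proves \eqref{eq:phiN}. The shift by $md$ adds $-(\epsilon+\frac1N)\log p$ to the integral term. It also replaces $X$ by $\eta^2X$, which adds $\frac1N\log p-\log(1+\eta X)$ to the sum. This proves \eqref{eq:phim}.

Finally, summing any one of the logarithms over the shifts $j=0,\dots,N-1$ gives $\log p$, and the coefficients $(N-1-2s)/2N$ add up to zero. Only the integral term contributes to the left side of \eqref{eq:phidet}, and it gives the right side.
\end{proof}

\end{document}
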